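\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{\bf A short proof of bulk universality for eigenvector overlaps\\ in quaternionic Ginibre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The overlaps of Chalker and Mehlig measure how far the eigenvectors of a random matrix are from being orthogonal. Akemann, F\"orster and Kieburg computed their means for the induced quaternionic Ginibre ensemble at finite matrix size. They also argued heuristically that the bulk limit is that of the complex Ginibre ensemble. We prove this for the diagonal and the off-diagonal overlap, for every fixed $\alpha>-1$ and at all distances larger than the eigenvalue spacing, and we correct two prefactors. The square of either mean overlap is given by a Fredholm determinant. A simple operator identity shows that its kernel is close to the complex Ginibre kernel away from the real axis, and the limit then follows from the continuity of the regularised determinant. The finite-$N$ formulas are rederived on the way.
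\end{abstract}

\section{Introduction}

The eigenvectors of a non-normal matrix are not orthogonal, and their scalar products determine how strongly the eigenvalues react to a perturbation. Chalker and Mehlig \cite{CM} quantified this by the overlap matrix of left and right eigenvectors, and predicted its mean in the complex Ginibre ensemble. For applications to chaotic scattering and to matrix Brownian motion we refer to \cite{AFK,BD}.

In the complex ensemble these predictions are now theorems. The diagonal overlap was treated in \cite{WS,Fy,BD}. Bourgade and Dubach \cite{BD} also obtained the off-diagonal overlap, using rigidity and negative association of the eigenvalues. Exact formulas were derived in \cite{ATTZ} from the orthogonal polynomials of a deformed weight, and extended to the induced ensemble in \cite{Noda}. See \cite{Fy,WCF} for the real ensemble and \cite{CXR} for replica predictions in further symmetry classes.

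Less is known for quaternionic matrices. Akemann, F\"orster and Kieburg \cite{AFK} expressed both mean overlaps through the eigenvalues and then as banded Pfaffians. Their main conclusion is that the formulas of Chalker and Mehlig reappear in the bulk. As they point out, this last step is heuristic: it factorises an expectation, exchanges it with an exponential, and cuts off a divergent integral by hand. Dubach \cite{Du} treated an eigenvalue conditioned to be zero. Akemann, Byun and Noda \cite{ABN} obtained limits on the real axis by constructing the skew-orthogonal polynomials of the deformed weight. Their construction needs a real conditioned eigenvalue, and they record the bulk formulas of \cite{AFK} as conjectures. We know of no earlier proof of these formulas.

The proof given here treats both overlaps together. It needs no skew-orthogonal polynomials, no differential equation for the skew kernel and no rigidity estimate. The starting point is that the quaternionic kernel is the inverse of the operator $S=PYP$, where $P$ is the complex Ginibre projection and $Y$ is multiplication by $\im z$. Multiplying $S^{-1}$ by $Y$ returns $P$ up to an explicit remainder. A crude bound on this remainder, valid in the whole plane, is enough.

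Several ingredients are borrowed. The average over the triangular part of the Schur form is that of \cite{CM,BD,Du,AFK}, and the Pfaffian formula is that of \cite{AFK}, see also \cite{Ka}. Squaring a Pfaffian to obtain a Fredholm determinant follows Tracy and Widom \cite{TW}, and conditioned kernels appear as Schur complements in \cite{ST}. Regularised determinants were used for the real Ginibre ensemble in \cite{RS} and for conditioned complex ensembles in \cite{BQ}. The separation into short and long distances is in the spirit of \cite{CM,BD}. Our operator identity is a relative of the differential equations that link the two kernels in \cite{ABK,AAL}. In \cite{AAL} these give the local eigenvalue statistics at fixed non-real points. What we add is the global bound \eqref{KP} and its application to the overlaps.

In Section \ref{setup} we define the ensembles and the mean overlaps. Section \ref{finite} contains the exact results at finite $N$. The bulk limit is stated and proved in Section \ref{large}, followed by the value at the origin, and Section \ref{concl} lists open questions. Elementary estimates for the complex Ginibre ensemble are derived in Appendix \ref{app}.

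\section{Overlaps in quaternionic ensembles}\label{setup}

\subsection{Notation and the overlap matrix}

We represent an $N\times N$ quaternionic matrix by a complex matrix $G$ of size $M=2N$, made of blocks $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$. Its eigenvalues $z_1,\bar z_1,\dots,z_N,\bar z_N$ are almost surely distinct in the ensembles below. We label them $1,\bar1,\dots,N,\bar N$, choosing the order of the pairs and the representative of each pair uniformly at random. With left and right eigenvectors normalised by $L_i^\dagger R_j=\delta_{ij}$, the overlaps are
\begin{equation}
\cO_{ij}=(L_i^\dagger L_j)(R_j^\dagger R_i).
\end{equation}
They do not change when $G$ is rescaled or conjugated by a unitary matrix. By relabelling, it suffices to study $\cO_{11}$ and $\cO_{12}$. For example, the mean of $\cO_{1\bar2}$ given $(z_1,z_2)=(x_1,x_2)$ is that of $\cO_{12}$ given $(z_1,z_2)=(x_1,\bar x_2)$.

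\subsection{Ensembles and mean overlaps}

Let $G$ have a density proportional to $\Phi(G)\exp(-\sigma^{-2}\Tr GG^\dagger)$, where $\Phi\ge0$ depends only on the spectrum. This covers the quasi-harmonic potentials of \cite{AFK}, among them the elliptic ensemble. The induced ensemble is the case $\Phi(G)=(\det G)^\alpha$ with $\alpha>-1$. Unless stated otherwise we set $\sigma^2=2$.

We use the classical Schur decomposition \cite{Gin}, see also \cite[Sec.~3.1]{Du}. The matrix $G$ is unitarily equivalent to a block upper triangular matrix with diagonal blocks $\mathrm{diag}(z_i,\bar z_i)$. The entries $a,b$ of the quaternionic blocks above the diagonal, collectively called $T$, are independent standard complex Gaussians, independent of the eigenvalues. In the induced ensemble the eigenvalues have a density on $\C^N$ proportional to
\begin{equation}\label{jpdf}
\prod_{i<j}|z_i-z_j|^2|z_i-\bar z_j|^2\prod_{i}|z_i-\bar z_i|^2\,\omega(z_i),
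\qquad \omega(z)=\frac1\pi|z|^{2\alpha}e^{-|z|^2}.
\end{equation}

Let $r=1$ for the diagonal overlap and $r=2$ for the off-diagonal one. We condition on $z_i=x_i$ for $i\le r$ and write $\E^X$ for the conditional expectation. Here
\begin{equation}
X=\{x_1,\bar x_1,\dots,x_r,\bar x_r\}
\end{equation}
is assumed to consist of $2r$ distinct points, and $x=x_1$ when $r=1$. Let $\cR_r$ be the correlation function, that is, $N!/(N-r)!$ times the density of $(z_1,\dots,z_r)$ at $(x_1,\dots,x_r)$. The spectral densities and mean overlaps, normalised as in \cite{AFK}, are
\begin{equation}\label{def}
\varrho_{r,N}=N^{-r}\cR_r,\qquad
\cO_N(x)=\varrho_{1,N}\,\E^X\cO_{11},\qquad
\cO_N(x_1,x_2)=\varrho_{2,N}\,\E^X\cO_{12}.
\end{equation}

\section{The mean overlaps at finite $N$}\label{finite}

\subsection{$T$-average of both overlaps}

We work with the triangular matrix. Normalise $L_i^\dagger$ to have the entry $1$ at the position of $z_i$, and let $\ell_i^{(p)}$ be the row of its first $2p$ entries. If $\tau_p,\tau_p'$ are the two columns above the $p$-th diagonal block, the eigenvalue equation reads
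\begin{equation}
\ell_i^{(p)}=\Big(\ell_i^{(p-1)},\ \frac{\ell_i^{(p-1)}\tau_p}{z_i-z_p},\ \frac{\ell_i^{(p-1)}\tau_p'}{z_i-\bar z_p}\Big),\qquad p>i.
\end{equation}
Each of the two columns, taken by itself, is a standard complex Gaussian vector independent of the earlier blocks. Hence for $p>r$ the average of $\ell_1^{(p)}\ell_r^{(p)\dagger}$ over these columns is $(1+g(z_p))\,\ell_1^{(p-1)}\ell_r^{(p-1)\dagger}$, where
\begin{equation}\label{g}
g(z)=\frac1{(x_1-z)(\bar x_r-\bar z)}+\frac1{(x_1-\bar z)(\bar x_r-z)}=g(\bar z).
\end{equation}
The factor $R_r^\dagger R_1$ involves only the first $r$ blocks, so it remains to find the initial value $\ell_1^{(r)}\ell_r^{(r)\dagger}\,R_r^\dagger R_1$. For $r=1$ this is $1$. For $r=2$ let $b=T_{12}/(x_1-x_2)$ be the third entry of $\ell_1^{(2)}$, where $T_{12}$ is the first entry of $\tau_2$. Then $\ell_2^{(2)}=(0,0,1,0)$, $R_1=(1,0,\dots)^T$ and $R_2=(-b,*,1,0,\dots)^T$, and the initial value is $-|b|^2$. We obtain, for every $\Phi$,
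\begin{equation}\label{Tav}
\E_T\,\cO_{11}=\prod_{l>1}(1+g(z_l)),\qquad
\E_T\,\cO_{12}=-\frac1{|x_1-x_2|^2}\prod_{l>2}(1+g(z_l)).
\end{equation}
For general $\sigma$, both $g$ and the prefactor are multiplied by $\sigma^2/2$.

\subsection{Eigenvalue average as a Pfaffian}

From now on we consider the induced ensemble. The expression \eqref{jpdf} for $n$ points is the Vandermonde determinant of $z_1,\bar z_1,\dots,z_n,\bar z_n$ times $\prod_l(z_l-\bar z_l)\omega(z_l)$. De Bruijn's formula \cite{dB} states that $\int\det[u_i(z_l),v_i(z_l)]=n!\,\Pf[\int(u_iv_j-u_jv_i)]$, for $2n$ pairs of functions $u_i,v_i$. If $F(z)=F(\bar z)$, it shows that the integral of \eqref{jpdf} against $\prod_lF(z_l)$ equals $2^nn!\,\Pf B_n[F]$, where
\begin{equation}\label{B}
B_n[F]_{ij}=\int z^i\bar z^j(z-\bar z)F(z)\,\omega(z)\,\dd^2z,\qquad 0\le i,j<2n.
\end{equation}
Conditioning replaces $N$ by $N-r$ and $\omega$ by $|q|^2\omega$, with $q(z)=\prod_{a\in X}(z-a)$. Writing $\Delta$ for the modulus of the Vandermonde determinant of $X$, we arrive at
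\begin{equation}\label{Pf}
\cR_r\;\E^X\prod_{l>r}F(z_l)=\Delta\prod_{i\le r}|\im x_i|\,\omega(x_i)\;\frac{\Pf B_{N-r}[\,|q|^2F\,]}{\Pf B_N[1]} .
\end{equation}

The matrix elements are Gaussian moments. For a polynomial $F$ in $z$ and $\bar z$,
\begin{equation}\label{entries}
(z-\bar z)F=\sum_{k,l}f_{kl}z^k\bar z^l\quad\Longrightarrow\quad
B_n[F]_{ij}=\sum_{k-l=j-i}f_{kl}\,\Gamma(i+k+\alpha+1).
\end{equation}
In particular $B_N[1]$ is tridiagonal and $\Pf B_N[1]=\prod_{k=1}^N\Gamma(2k+\alpha)$. For the overlaps we need
\begin{equation}
|q|^2(1+g)=q(z)q(\bar z)+q_1(z)q_2(\bar z)+q_2(z)q_1(\bar z),\qquad
q_1=\frac{q}{z-x_1},\quad q_2=\frac{q}{z-\bar x_r}.
\end{equation}
This has degree $2r$ in each variable, so the matrix has $2r+1$ non-zero upper diagonals. For $r=1$, with $\nu=j+\alpha+1$, they are
\begin{equation}\label{three}
\begin{gathered}
B_{j-1,j}=\Gamma(\nu)\big[|x|^4+2|x|^2+\nu\,(x^2+|x|^2+\bar x^2+\nu+3)\big],\\
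B_{j-2,j}=-\Gamma(\nu)(x+\bar x)(|x|^2+\nu+1),\qquad B_{j-3,j}=\Gamma(\nu)|x|^2 .
\end{gathered}
\end{equation}
Equations \eqref{Tav}, \eqref{Pf} and \eqref{entries} give the banded Pfaffian formulas of \cite{AFK} for both overlaps.

\subsection{Eigenvalue average as a Fredholm determinant}

For the limit we use \eqref{Pf} in a form that does not depend on a basis. Let $\cH\subset L^2(\C)$ consist of the polynomials of degree less than $M$, multiplied by $\sqrt\omega$. The orthogonal projection $P$ onto $\cH$ is the kernel of the induced complex Ginibre ensemble of size $M$:
\begin{equation}
P(z,w)=\sum_{j<M}\phi_j(z)\overline{\phi_j(w)},\qquad \phi_j(z)=\frac{z^j\sqrt{\omega(z)}}{\sqrt{\Gamma(j+\alpha+1)}} .
\end{equation}
Put $Y(z)=\im z$ and $S=PYP$. Up to transposition, $B_N[1]$ is $2\ii$ times the matrix of the form $\int\bar f\,Yf'$ on $\cH$, in the basis $z^j\sqrt\omega$. Likewise $B_{N-r}[|q|^2]$ represents this form on the subspace $\cH_X$ of functions vanishing on $X$, in the basis $f_j=z^jq\sqrt\omega$. Both Pfaffians are positive, so both forms are non-degenerate. Let $\kappa(z,w)$ be the kernel of $S^{-1}$ on $\cH$, and let $\kappa_X$ be its analogue on $\cH_X$.

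Complete the $f_j$ to a basis of $\cH$ by functions $e_a$, $a\in X$, with $e_a(b)=\delta_{ab}$. By Lagrange interpolation, the change from the basis $z^j\sqrt\omega$ has a determinant of modulus $1/(\Delta\prod_i\omega(x_i))$. Let $W$ be the matrix of the form in the new basis, and $W_X$ its block belonging to the $f_j$. The coefficients of $\kappa$ in this basis are the entries of $W^{-1}$. In particular $\kappa(X,X)=[\kappa(a,b)]_{a,b\in X}$ is the block of $W^{-1}$ complementary to $W_X$. Block inversion therefore gives
\begin{equation}\label{block}
\det\kappa(X,X)=\frac{\det W_X}{\det W},\qquad
\kappa_X(z,w)=\kappa(z,w)-\kappa(z,X)\kappa(X,X)^{-1}\kappa(X,w).
\end{equation}

With the abbreviation $\br t=1+|t|$ we define
\begin{equation}\label{K}
\begin{gathered}
K(z,w)=\frac{\br{Y(w)}^{1/2}}{\br{Y(z)}^{1/2}}\,Y(z)\kappa(z,w),\qquad
K_X(z,w)=K(z,w)-K(z,X)K(X,X)^{-1}K(X,w),\\
A(z,w)=\sqrt{g(z)}\,K_X(z,w)\sqrt{g(w)},
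\end{gathered}
\end{equation}
for any measurable choice of the root, taken positive when $r=1$. By \eqref{block}, $K_X$ arises from $\kappa_X$ in the same way as $K$ from $\kappa$. The factors $\br Y^{\pm1/2}$ cancel in all determinants and only serve to balance the estimates. Since the $f_j$ vanish on $X$, the kernel $A$ defines an operator of finite rank on $L^2(\C)$.

We now square \eqref{Pf} and use $\Pf^2=\det$. For $F=1$ we insert the first identity in \eqref{block}. For $F=1+tg$, the squared conditional expectation is the determinant of $1+tW_X^{-1}[\int\bar f_iYgf_j]$, to which we apply $\det(1+UV)=\det(1+VU)$. The result is
\begin{equation}\label{Fred}
\cR_r^2=4^{-r}\det K(X,X),\qquad
\Big(\E^X\prod_{l>r}(1+tg(z_l))\Big)^2=\det(1+tA).
\end{equation}

\section{The limit of large $N$}\label{large}

We state the result for $\sigma^2=1/N$, when the spectrum fills the unit disc.

\begin{theorem}
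Fix $\alpha>-1$ and let $\sigma^2=1/N$. Let $x$, or $x_1$ and $x_2$, lie in the unit disc and possibly depend on $N$. Suppose that the distances of the points of $X$ from each other and from the unit circle, multiplied by $\sqrt N$, tend to infinity. Then $\varrho_{r,N}\to\pi^{-r}$ and
\begin{align}
\cO_N(x)&=\frac{2N}{\pi}\,(1-|x|^2)\,(1+o(1)),\label{main1}\\
\cO_N(x_1,x_2)&=-\frac1{2N}\,\frac{1-x_1\bar x_2}{\pi^2|x_1-x_2|^4}\,(1+o(1)).\label{main2}
\end{align}
\end{theorem}

The conditional means $\E^X\cO_{11}$ and $\E^X\cO_{12}$ thus agree asymptotically with those of a complex Ginibre matrix of the same dimension $2N$, cf.\ \cite{CM,BD}. This is the universality asserted in \cite[Sec.~4.1]{AFK}.

Our statement differs from the printed one in three places. First, the factor in \eqref{main1} is given there as $N/\pi$, which results from the choice of cut-off. Second, the factor $\sigma^2/2=1/(2N)$ in \eqref{main2} is present in the finite-$N$ formula of \cite{AFK} but is dropped in the limit. Third, $x_1$ has to be separated from $\bar x_2$ as well as from $x_2$. This is automatic for points on the same side of the real axis, and we show at the end of Section \ref{bulk} that it cannot be omitted.

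We return to $\sigma^2=2$, which multiplies all lengths by $\sqrt M$. The points of $X$ now lie in $D=\{|z|<\sqrt M\}$. Their distances from each other, from the real axis and from $\partial D$ tend to infinity. By \eqref{def} and \eqref{Tav} we have to show that $\cR_r\to(2\pi)^{-r}$ and
\begin{equation}\label{goal}
\E^X\prod_{l>r}(1+g(z_l))=(1+o(1))\times
\begin{cases}M-|x|^2,&r=1,\\[2pt] (M-x_1\bar x_2)/|x_1-x_2|^2,&r=2.\end{cases}
\end{equation}
Constants $C$ depend only on $\alpha$. The possible singularity of $\omega$ at the origin is absorbed in the locally square integrable function $m(z)=1+|z|^\alpha\one_{|z|<1}$.

\subsection{Comparison with the complex Ginibre kernel}\label{comp}

With $\beta_j=\sqrt{j+\alpha}$ for $j\ge1$ we have
\begin{equation}\label{ladder}
z\phi_j=\beta_{j+1}\phi_{j+1},\qquad \bar z\phi_j=\beta_j\phi_{j-1}+\psi_j,\qquad \psi_j=\frac{|z|^2-\beta_j^2}{\beta_j}\,\phi_{j-1}.
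\end{equation}
For $j=0$ we omit the term $\beta_j\phi_{j-1}$ and set $\psi_0=\bar z\phi_0$. Each $\psi_j$ is orthogonal to all $\phi_i$. Hence $S$ is tridiagonal, and $YP=S+H$, where the operator $H=(1-P)YP$ acts on $\cH$ by
\begin{equation}
2\ii H\phi_j=-\psi_j+\delta_{j,M-1}\,\beta_M\phi_M .
\end{equation}
Using $YP=S+H$ and its adjoint $PY=S+H^\dagger$ we find the identities on which the proof rests:
\begin{equation}\label{key}
YS^{-1}-P=HS^{-1},\qquad (YS^{-1}-P)\,Y=H+HS^{-1}H^\dagger .
\end{equation}

We bound the right-hand sides term by term. Put $c_j=(j+1)^{-1/4}$. Stirling's formula and the explicit inverse of a tridiagonal matrix give (see Appendix \ref{app})
\begin{equation}\label{basic}
|\phi_j(z)|+|\psi_j(z)|\le Cm(z)\,c_j\,e^{-(|z|-\sqrt j)^2/4},\qquad |(S^{-1})_{ij}|\le Cc_ic_j .
\end{equation}
The sum $\sum_jc_j^2e^{-(|z|-\sqrt j)^2/4}$ is bounded, because the $c_j^2$ with $\sqrt j$ in a unit interval have a bounded sum. Also $c_{M-1}c_M\beta_M\le C$. Therefore
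\begin{equation}\label{sum}
\sum_{j<M}c_j\big(|\phi_j(z)|+|\psi_j(z)|+|H\phi_j(z)|\big)\le Cm(z).
\end{equation}
By \eqref{basic} and \eqref{sum}, the kernels of $P$, $H$, $HS^{-1}$ and $HS^{-1}H^\dagger$ are all at most $Cm(z)m(w)$ in modulus. The same is true of
\[
(z-w)P(z,w)=\beta_M\phi_M(z)\overline{\phi_{M-1}(w)}-\sum_{j<M}\phi_j(z)\overline{\psi_j(w)},
\]
where we used \eqref{ladder}. Together with \eqref{key} this shows that
\begin{equation}\label{two}
|P(z,w)|\le\frac{Cm(z)m(w)}{\br{z-w}},\qquad
|Y(z)\kappa(z,w)-P(z,w)|\le\frac{Cm(z)m(w)}{\br{Y(w)}} .
\end{equation}
The ratio of roots in \eqref{K} differs from $1$ by at most $|z-w|\br{Y(z)}^{-1/2}\br{Y(w)}^{-1/2}$. We conclude that, for all $N$ and all $z,w\neq0$,
\begin{equation}\label{KP}
|K(z,w)-P(z,w)|\le\frac{Cm(z)m(w)}{\br{Y(z)}^{1/2}\br{Y(w)}^{1/2}} .
\end{equation}

Two standard facts about $P$ are also needed, and both are proved in Appendix \ref{app}. The first is the circular law in the form
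\begin{equation}\label{circ}
|\pi P(z,z)-\one_D(z)|\le Cm(z)^2\big(\br z^{-1}+\br{|z|-\sqrt M}^{-1}\big).
\end{equation}
The second is the local limit. For $a\in X$, locally uniformly in $z$ and $w$,
\begin{equation}\label{loc}
e^{-\ii\im(\bar az)}P(a+z,a+w)\,e^{\ii\im(\bar aw)}\to P_\infty(z,w)=\frac1\pi e^{z\bar w-|z|^2/2-|w|^2/2}.
\end{equation}

\subsection{Bulk limit of both overlaps}\label{bulk}

By \eqref{KP} the limit \eqref{loc} also holds for $K$. By \eqref{two} and \eqref{KP}, $K(a+z,b+w)\to0$ for different points $a,b\in X$. In particular $K(X,X)$ tends to $1/\pi$ times the identity matrix, and \eqref{Fred} gives $\cR_r\to(2\pi)^{-r}$.

For \eqref{goal} we use the regularised determinant $\det_2(1+A)=e^{-\Tr A}\det(1+A)$. It satisfies \cite[Thm.~9.2]{Si}
\begin{equation}\label{det2}
|{\det}_2(1+A)-{\det}_2(1+A')|\le\|A-A'\|_2\,\exp\big[\tfrac12(\|A\|_2+\|A'\|_2+1)^2\big],
\end{equation}
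where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Let $U$ be the union of the discs of radius $\Lambda\ge1$ about the points of $X$, and let $A_U=\one_UA\one_U$. We will show that the region outside $U$ contributes only through the trace, and then let $N\to\infty$ followed by $\Lambda\to\infty$.

\paragraph{The region outside $U$.}
Put
\[
u(z)=\sum_{a\in X}\br{z-a}^{-2},\qquad \eta=\br Y^{-1/2}+\sqrt u,\qquad d(z)=\min(1,\dist(z,X)).
\]
By \eqref{two} and \eqref{KP}, $|K(z,a)|+|K(a,z)|\le Cm(z)\eta(z)$ for $a\in X$. Since $K(X,X)^{-1}$ is bounded for large $N$,
\begin{equation}\label{KX}
|K_X(z,w)-P(z,w)|\le Cm(z)m(w)\,\eta(z)\eta(w).
\end{equation}
Near $a\in X$, the modulus of any $f\in\cH_X$ is $e^{-|z-a|^2/2}$ times that of a holomorphic function vanishing at $a$. Schwarz's lemma gives $|f(z)|\le C|z-a|\max_{|z'-a|=1}|f(z')|$ for $|z-a|\le1$. We apply this to $\kappa_X$ in each variable. The factors in \eqref{K} and the majorants in \eqref{two} and \eqref{KX} vary only by a bounded factor on these unit discs. Hence
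\begin{equation}\label{Schwarz}
|K_X(z,w)|\le Cd(z)d(w)\,m(z)m(w)\big(\br{z-w}^{-1}+\eta(z)\eta(w)\big).
\end{equation}
From \eqref{g} we have $|g|\le\sum_{a\in X}|z-a|^{-2}$, so $d^2|g|\le Cu$ and
\begin{equation}\label{Abound}
|A(z,w)|^2\le Cm(z)^2m(w)^2\,u(z)u(w)\big(\br{z-w}^{-2}+\eta(z)^2\eta(w)^2\big).
\end{equation}

This bound is integrable with room to spare. Indeed, uniformly in $N$ and $X$,
\begin{equation}\label{ints}
\iint\frac{u(z)^{3/4}u(w)^{3/4}}{\br{z-w}^2}\,\dd^2z\,\dd^2w\le C,\qquad
\int u^{3/4}\big(\eta^2+\br{|z|-\sqrt M}^{-1}\big)\,\dd^2z\le C .
\end{equation}
The first is Young's inequality with three exponents $3/2$. For the second, note that $u^{7/4}$ is integrable. Moreover, $\br Y^{-1}$ and $\br{|z|-\sqrt M}^{-1}$ have integral at most $Cs\log(2s)$ over any disc of radius $s\ge1$, and we can sum over dyadic annuli about each $a$. Inserting factors $m^2$ changes only the constants in \eqref{ints}, as the integrands vary by a bounded factor on the unit disc.

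We have $u\le Cu^{3/4}$ everywhere, while $|g|\le Cu\le C\Lambda^{-1/2}u^{3/4}$ outside $U$. Applying \eqref{ints} to \eqref{Abound}, and to \eqref{KX} and \eqref{circ} for the trace, we obtain
\begin{equation}\label{far}
\|A\|_2\le C,\qquad \|A-A_U\|_2^2\le\frac C{\sqrt\Lambda},\qquad
\Big|\Tr A-\Tr A_U-\frac1\pi\int_{D\setminus U}g\,\dd^2z\Big|\le\frac C{\sqrt\Lambda}.
\end{equation}

The remaining integral is the one met in \cite{CM,AFK}. For $x_1\ne x_2$ in $D$,
\begin{equation}\label{J}
J:=\frac1\pi\int_D\frac{\dd^2z}{(x_1-z)(\bar x_2-\bar z)}=\log\frac{M-x_1\bar x_2}{|x_1-x_2|^2}.
\end{equation}
To see this, define $h(z)=\log[\,|z-x_2|^2/(M-z\bar x_2)]$ in $D$ and $h(z)=\log(1-x_2/z)$ outside. The two expressions agree on $\partial D$, so $\bar\partial h=\one_D/(\bar z-\bar x_2)$ as a distribution. Since $h$ vanishes at infinity, it is the Cauchy transform of $\bar\partial h$, which means that $J=-h(x_1)$.

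\paragraph{The off-diagonal overlap.}
For $r=2$, every $z$ is at distance at least $|x_1-x_2|/2$ from $x_1$ or from $x_2$. Thus $|g(z)|\le4/(|x_1-x_2|\dist(z,X))$. For fixed $\Lambda$, it follows from \eqref{Schwarz} that $\|A_U\|_2$, $\Tr A_U$ and $\int_U|g|$ all tend to zero. The two terms of $g$ have the same integral over $D$. As $\Lambda$ is arbitrary, \eqref{far} and \eqref{J} give
\[
\|A\|_2\to0,\qquad \Tr A=2J+o(1).
\]
Let $\Theta(t)=e^{-tJ}\,\E^X\prod_{l>2}(1+tg(z_l))$. By \eqref{Fred} and \eqref{det2}, $\Theta(t)^2\to1$ uniformly in $t\in[0,1]$. Since $\Theta$ is continuous and $\Theta(0)=1$, we get $\Theta(1)\to1$. This is \eqref{goal} for $r=2$.

\paragraph{The diagonal overlap.}
For $r=1$ the discs about $x$ and $\bar x$ do contribute. We centre each at the origin and remove the phases in \eqref{loc}, which is a unitary transformation. The kernel of $A_U$ is bounded by \eqref{Abound}. It tends to zero between the two discs, and on each disc it tends pointwise to
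\[
\frac{P_\infty(z,w)-\pi P_\infty(z,0)P_\infty(0,w)}{|z|\,|w|}
=\sum_{j\ge1}\frac{z^j\bar w^j}{\pi j!\,|z|\,|w|}\,e^{-|z|^2/2-|w|^2/2}.
\]
By dominated convergence, $A_U$ converges in the Hilbert--Schmidt norm, and its trace converges too. The monomials are orthogonal on a disc, so the limiting kernel has the eigenvalues
\[
\lambda_j=\frac1{j!}\int_0^{\Lambda^2}s^{j-1}e^{-s}\,\dd s,\qquad j\ge1,
\]
which increase to $1/j$ as $\Lambda\to\infty$. In this limit, with Euler's constant $\gamma$,
\begin{equation}\label{Euler}
\sum_j\lambda_j=\int_0^{\Lambda^2}\frac{1-e^{-s}}s\,\dd s=\log\Lambda^2+\gamma+o(1),\qquad
\prod_j(1+\lambda_j)e^{-\lambda_j}\to e^{-\gamma}.
\end{equation}
Next we subtract from \eqref{J} the same formula for the disc of radius $\Lambda$ about $x_1=x$, and let $x_2\to x$. This shows that, for fixed $\Lambda$,
\[
\frac1\pi\int_{D\setminus U}g\,\dd^2z=2\log\frac{M-|x|^2}{\Lambda^2}+o(1).
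\]
We combine this with \eqref{det2}, \eqref{far} and \eqref{Euler}, counting each $\lambda_j$ twice. The radius $\Lambda$ drops out, and
\[
\Tr A=2\log(M-|x|^2)+2\gamma+o(1),\qquad {\det}_2(1+A)\to e^{-2\gamma}.
\]
Hence $\det(1+A)=(M-|x|^2)^2(1+o(1))$. The expectation in \eqref{Fred} is positive for $r=1$, so \eqref{goal} follows. This completes the proof of the theorem. \hfill$\square$

\medskip
Finally, suppose that $|x_1-\bar x_2|$ tends to a finite $\delta>0$ while the other assumptions hold. By \eqref{loc}, $K(X,X)$ then splits asymptotically into two $2\times2$ blocks, each of determinant $(1-e^{-\delta^2})/\pi^2$. Its inverse is still bounded, so the proof of \eqref{goal} for $r=2$ is unchanged. However, $\cR_2$, and with it \eqref{main2}, acquires the factor $1-e^{-\delta^2}$.

\subsection{The diagonal overlap at the origin}

For comparison we recover the value at the origin. As $x\to0$, only the first upper diagonal in \eqref{three} survives, with entries $\Gamma(\nu)\nu(\nu+3)$. For $B_{N-1}[|q|^2]$ the corresponding entries are $\Gamma(\nu)\nu(\nu+1)$. The Pfaffian of a tridiagonal matrix is the product of every second entry, so \eqref{Pf} gives
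\begin{equation}
\lim_{x\to0}\frac{\cO_N(x)}{\varrho_{1,N}(x)}=\prod_{k=1}^{N-1}\frac{2k+\alpha+3}{2k+\alpha+1}=\frac{2N+\alpha+1}{\alpha+3},
\end{equation}
as in \cite[Sec.~4.2]{AFK}. For $\alpha=0$ this is asymptotically one third of the bulk value $2N$.

\section{Conclusions}\label{concl}

We have proved that both mean overlaps of the induced quaternionic Ginibre ensemble agree in the bulk with those of the complex Ginibre ensemble of the same dimension. The result holds on macroscopic and on all mesoscopic scales. Once the exact formula \eqref{Fred} is available, the quaternionic structure enters only through the comparison \eqref{KP}.

We have not treated the crossover at the real axis or at the edge, nor a microscopic distance between $x_1$ and $x_2$. The elliptic ensemble and the regime where $\alpha$ is proportional to $N$ are not covered by our limit theorem either. The operator $PYP$ is tridiagonal in these two cases as well, which suggests that \eqref{key} may be useful there.

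\appendix
\section{Estimates for the complex Ginibre ensemble}\label{app}

We begin with the first bound in \eqref{basic}. For $j\ge1$ and $s=|z|$, the function $\log|\phi_j|$ equals $\beta_j^2\log s-s^2/2$ up to a constant. It is maximal at $s=\beta_j$, and its second derivative is at most $-1$. Evaluating the maximum by Stirling's formula gives
\[
|\phi_j(z)|\le Cc_j\,e^{-(|z|-\beta_j)^2/2}.
\]
By \eqref{ladder} we have $|\psi_j|\le C\br{|z|-\beta_j}^2|\phi_{j-1}|$. Since $|\beta_j-\sqrt j|\le C$, the bound follows for $\phi_j$ with $j\ge1$ and for $\psi_j$ with $j\ge2$. The remaining functions $\phi_0,\psi_0,\psi_1$ are at most $C|z|^\alpha\br z^2e^{-|z|^2/2}$ in modulus, so they satisfy it too.

For the second bound, the matrix $2\ii S$ is antisymmetric and tridiagonal, with $\beta_1,\dots,\beta_{M-1}$ below the diagonal. The columns of its inverse solve a two-term recursion. They show that the inverse is supported on the positions $(i,j)$ and $(j,i)$ with $j$ even and $i>j$ odd. There the squared entry is
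\[
\Big(\frac{\beta_{j+2}\beta_{j+4}\cdots\beta_{i-1}}{\beta_{j+1}\beta_{j+3}\cdots\beta_i}\Big)^2
=\frac1{\beta_{j+1}\beta_i}\prod_{l=j+2,\,j+4,\dots,\,i-1}\big(1-(l+\alpha)^{-2}\big)^{-1/2}\le Cc_i^2c_j^2,
\]
because the product over all $l\ge2$ converges.

To prove \eqref{circ}, put $p_j(\zeta)=\zeta^{j+\alpha}e^{-\zeta}/\Gamma(j+\alpha+1)$ and $Q=\sum_{j=0}^{M-1}p_j$. Then $Q'=p_{-1}-p_{M-1}$ and $Q(+\infty)=0$, so that
\[
\pi P(z,z)=Q(|z|^2)=\int_{|z|^2}^\infty(p_{M-1}-p_{-1})\,\dd\zeta .
\]
The function $p_{M-1}$ is a gamma density with mean and variance $M+\alpha$. By Chebyshev's inequality, its integral differs from $\one_D(z)$ by at most $C\br{|z|-\sqrt M}^{-2}$. The integral of $p_{-1}$ is at most $C/|z|$ in modulus for $|z|\ge1$. For $|z|<1$ we use \eqref{two}.

For \eqref{loc}, let $z,w$ be bounded and put $\zeta=(a+z)(\bar a+\bar w)$. Then $\arg\zeta\to0$, because $|a|\to\infty$. The left-hand side of \eqref{loc} equals
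\[
(\zeta/|\zeta|)^{-\alpha}\,Q(\zeta)\,P_\infty(z,w).
\]
As a function of $(z,\bar w)$, $Q(\zeta)$ is holomorphic. It is locally bounded by \eqref{two}, and it tends to $1$ for $w=z$ by \eqref{circ}. A holomorphic function of $(z,\bar w)$ is determined by its values for $w=z$. By Montel's theorem, $Q(\zeta)\to1$ locally uniformly, which proves \eqref{loc}.

\end{document}
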